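\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,float,enumitem}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\SO}{SO}
\newcommand{\K}{\mathbb K}
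\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ah}{\widehat{\mathcal A}}

\title{The asymptotic rate of sum-rank metric codes\\ over every infinite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic trade-off between rate and distance for linear sum-rank metric codes with large square blocks over every infinite field. The best rate at relative distance $\delta$ is $(1-\delta)^2$ if the field is algebraically closed or real closed. Over every other infinite field it is the Singleton bound $1-\delta$, which is reached for infinitely many block sizes. The main step concerns the real numbers. We prove that a space of real $m\times n$ matrices whose nonzero elements have rank at least $d$ has dimension at most $(m-d+1)(n-d+1)+4(m+n)$. This matches the complex value up to a linear term, for all $m$, $n$ and $d$. A finer form of the bound shows that recovering all real $n\times n$ matrices of rank at most $s$ requires $4ns-4s^2-O(s\log(n/s))$ linear measurements. Thus a conjecture of Eldar, Needell and Plan, which is false in its exact form, holds asymptotically and uniformly in the rank. The upper bound comes from an index computation on real Grassmannians. The constructions use dihedral extensions and division algebras over rational function fields.
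\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
A linear sum-rank metric code over a field $\K$ is a subspace of $(\K^{N\times N})^t$, where the weight of a tuple of matrices is the sum of their ranks. For $t=1$ one obtains the rank metric. The basic problem is to find the largest dimension of a code with a given minimum distance $d$. In terms of the rate $R$, which is the dimension divided by $N^2t$, and the relative distance $\delta=d/(Nt)$, the Singleton bound reads $R\le 1-\delta+o(1)$.

How close one can come to this bound depends on the arithmetic of $\K$. If $\K$ has a cyclic Galois extension of degree $N$, the bound is attained for $t=1$ by Delsarte--Gabidulin codes \cite{Del,Gab,Gur}. If $\K$ is also infinite, it is attained for every $t$ by linearized Reed--Solomon codes \cite{MP}. Over an algebraically closed field, the largest dimension of a space of $m\times n$ matrices with minimum rank $d$ is only $(m-d+1)(n-d+1)$ \cite{Wes,Roth}. For square matrices this is the rate $(1-\delta)^2$.

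Several works go beyond cyclic extensions. Augot, Couvreur, Lavauzelle and Neri \cite{ACLN} developed rank-metric codes over arbitrary Galois extensions and defined Reed--Muller-type codes over Abelian ones. Neri and Zampella \cite{NZa} extended the latter to the sum-rank metric and found their exact parameters. These codes are in general far from the Singleton bound. This raises the question that we study here: \emph{which rates can be achieved over a given field?}

For the real numbers the question is older than the rank metric itself. The case $m=n=d$ is settled by Adams's theorem on vector fields on spheres \cite{Ada,ALP}, and the case $d=2$ is the open problem of nonsingular bilinear maps. Topological and parity arguments give sharp or nearly sharp answers for further special parameters \cite{Mes,LY,Rees,FFL,Cau}. In their survey, Neri and Zullo \cite{NZu} observe that very little is known about the general case, and they propose it as a direction for research.

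The real problem also arises in signal processing. Eldar, Needell and Plan \cite{ENP} proved that $4ns-4s^2$ linear measurements suffice to determine every $n\times n$ matrix of rank at most $s\le n/2$, and conjectured that this number is necessary. Xu \cite{Xu} proved the conjecture over $\mathbb C$, and over $\R$ when $n-s$ is a power of $2$ or $n=2s+1$. He also disproved it over $\R$ for $(n,s)=(4,1)$. See \cite[Problem~5.1]{Xu2} for a recent account.

\paragraph{Our contributions.}
Let $k_\K(N,t,d)$ be the largest dimension of a code in $(\K^{N\times N})^t$ with minimum distance at least $d$. Our main result, the Dichotomy Theorem (Theorem~\ref{thm:dichotomy}), says that an infinite field behaves in one of only two ways. If $\K$ is algebraically closed or real closed, then for all $N$, $t$ and $d$,
\[
\frac{(Nt-d+1)^2}{t}\ \le\ k_\K(N,t,d)\ \le\ \frac{(Nt-d+1)^2}{t}+10Nt.
\]
If $\K$ is any other infinite field, then for infinitely many $N$ there is a constant $g$, independent of $t$ and $d$, such that
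\[
N(Nt-d+1)-g\ \le\ k_\K(N,t,d)\ \le\ N(Nt-d+1).
\]
The optimal asymptotic rate is therefore $(1-\delta)^2$ in the first case and $1-\delta$ in the second.

The central part of the proof is an upper bound over $\R$ (Theorem~\ref{thm:real}), which is new already for a single block. Let $P(a,b,c)$ be the number of plane partitions in an $a\times b\times c$ box, and let $v_2$ be the $2$-adic valuation. If $m,n,r$ are even and every nonzero element of a subspace $\cC\subseteq\R^{m\times n}$ has rank greater than $r$, then
\begin{equation}\label{eq:intro}
\dim\cC\ \le\ (m-r)(n-r)+2\,v_2\Bigl(P\Bigl(\frac{n-r}2,\frac{m-r}2,\frac r2\Bigr)\Bigr).
\end{equation}
Equality occurs for parameters at which the second term is arbitrarily large. For all $m$, $n$ and $d$, it follows that the real optimum exceeds the complex one by at most $4(m+n)$ (Corollary~\ref{cor:rank}). It also follows that recovering real $n\times n$ matrices of rank at most $s$ requires at least
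\[
4ns-4s^2-2s\bigl(5+\log_2(n/s)\bigr)
\]
measurements (Corollary~\ref{cor:recovery}). The number conjectured in \cite{ENP} is thus correct up to a factor $1-O((\log n)/n)$.

To prove \eqref{eq:intro}, we restrict the codewords to all subspaces of dimension $n-r$. This turns $\cC$ into a trivial subbundle of a vector bundle on a real Grassmannian, and forces a certain index to be divisible by a large power of $2$. We then compute the index exactly. Integrality arguments of this kind are due to Atiyah and Hirzebruch \cite{AH1,AH2} and Mayer \cite{May}, who used them to exclude embeddings, immersions and vector fields. Such non-immersion theorems were applied to measurements of Hermitian matrices in \cite{HMW,KVW}.

On the constructive side, we show that a dihedral extension yields codes that meet the Singleton bound (Theorem~\ref{thm:dihedral}). Cyclic and dihedral extensions together cover every infinite field $\K$ such that $\K(\sqrt{-1})$ has a nontrivial cyclic extension. For the remaining fields we evaluate elements of a division algebra over $\K(T)$. Codes from division algebras over function fields go back to Morandi and Sethuraman \cite{MS}, and Berardini and Caruso \cite{BC} introduced them in the sum-rank metric. What we add is the existence of suitable algebras over all the fields in question.

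Finite fields are not covered by the Dichotomy Theorem. Remark~\ref{rem:open} lists this and the other questions that remain open.

\paragraph{Organization of the paper.}
Section~\ref{sec:preliminaries} collects the known results that we use, together with an estimate for $v_2(P(a,b,c))$. Section~\ref{sec:index} computes the index on real Grassmannians. Section~\ref{sec:real} proves the bound over $\R$ and its consequences. Section~\ref{sec:other} constructs codes over the other infinite fields and proves the Dichotomy Theorem. Section~\ref{sec:comparison} compares the results with earlier bounds and with Reed--Muller-type codes. Real $4\times4$ matrices of rank at least $3$ provide a running example.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and sum-rank metric codes}

We write $\overline\K$ for an algebraic closure of a field $\K$, and $\K_s\subseteq\overline\K$ for the separable closure. The sum-rank weight of $A=(A_1,\ldots,A_t)\in(\K^{N\times N})^t$ is $\srk(A):=\sum_j\rk(A_j)$. A \textbf{code} is a $\K$-linear subspace, and its minimum distance is the least weight of a nonzero element.

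For $1\le d\le Nt$, let $k_\K(N,t,d)$ be the largest dimension of a code in $(\K^{N\times N})^t$ with minimum distance at least $d$. For $1\le d\le\min\{m,n\}$, let $k_\K(m\times n,d)$ be the corresponding number for a single block $\K^{m\times n}$. Deleting $d-1$ columns is injective on a code of minimum distance $d$. This gives the Singleton bound
\begin{equation}\label{eq:singleton}
k_\K(N,t,d)\le N(Nt-d+1).
\end{equation}
A code that attains it is a \textbf{maximum sum-rank distance} (MSRD) code.

\begin{definition}
For $0<\delta<1$, the \textbf{asymptotic rate} over $\K$ is
\[
R_\K(\delta):=\limsup_{N\to\infty}\ \limsup_{t\to\infty}\ \frac{k_\K(N,t,\lceil\delta Nt\rceil)}{N^2t}.
\]
\end{definition}

\subsection{Generic codes and linearized Reed--Solomon codes}

The following dimension count is standard; for $t=1$ see \cite{Wes,Roth}.

\begin{proposition}\label{prop:generic}
If $\K$ is infinite, then $k_\K(N,t,d)\ge(Nt-d+1)^2/t$. If $\K$ is algebraically closed and $r=\lfloor(d-1)/t\rfloor$, then $k_\K(N,t,d)\le t(N-r)^2$.
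\end{proposition}

\begin{proof}
The matrices of corank at least $\nu$ form a closed cone of codimension $\nu^2$ in $\overline\K^{N\times N}$. The cone $Z$ of tuples of weight less than $d$ is a finite union of products of such cones, with $\nu_1+\cdots+\nu_t=Nt-d+1$. By the Cauchy--Schwarz inequality, its codimension $k$ is at least $(Nt-d+1)^2/t$. The $k$-dimensional subspaces that meet $Z$ only in $0$ form a nonempty open subset of a Grassmannian. This subset has a $\K$-point because $\K$ is infinite.

The tuples whose blocks all have rank at most $r$ form a closed cone of codimension $t(N-r)^2$ inside $Z$. Over an algebraically closed field, this cone has a nonzero point in every subspace of larger dimension.
\end{proof}

We use linearized Reed--Solomon codes through the following statement, which is equivalent to their MSRD property.

\begin{theorem}[{\cite[Theorem~4]{MP}}]\label{thm:LRS}
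Let $\M/\E$ be a cyclic Galois extension with group $\langle\sigma\rangle$, and let $\alpha_1,\ldots,\alpha_t\in\M^*$ have pairwise distinct norms in $\E$. If $f_0,\ldots,f_e\in\M$ are not all zero, then
\[
\sum_{j=1}^t\dim_\E\ker\Bigl(\sum_{i=0}^ef_i\,(\alpha_j\sigma)^i\Bigr)\le e.
\]
\end{theorem}

An infinite field has infinitely many $N$-th powers. Hence, if $\K$ is infinite and has a cyclic extension of degree $N$, then \eqref{eq:singleton} is an equality for all $t$ and $d$.

\subsection{Plane partitions}

For nonnegative integers $a,b,c$, set
\[
P(a,b,c):=\prod_{i=1}^a\prod_{j=1}^b\frac{i+j+c-1}{i+j-1}.
\]
By MacMahon's theorem \cite[Section~7.21]{Sta}, this is the number of plane partitions in an $a\times b\times c$ box. In particular, it is a positive integer and is symmetric in $a,b,c$. Although $\log P(a,a,a)$ grows quadratically in $a$, the $2$-adic valuation grows at most linearly.

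\begin{lemma}\label{lem:valuation}
Let $S=a+b+c$. Then $v_2(P(a,b,c))\le2S$. If $a\ge1$, then also
\[
v_2(P(a,b,c))\le a\bigl(3+\log_2(S/a)\bigr).
\]
\end{lemma}

\begin{proof}
For $k\ge1$, let $n_k(x)$ be the number of pairs $(i,j)$ with $1\le i\le a$ and $1\le j\le b$ such that $2^k$ divides $i+j+x-1$. Then
\begin{equation}\label{eq:valuation}
v_2(P(a,b,c))=\sum_{k\ge1}\bigl(n_k(c)-n_k(0)\bigr),
\end{equation}
and the terms with $2^k\ge S$ vanish. Any $2^k$ consecutive values of $i$ contribute exactly $b$ to each of $n_k(c)$ and $n_k(0)$. A single value of $i$ contributes $\lfloor b/2^k\rfloor$ or $\lceil b/2^k\rceil$ to each. Therefore $n_k(c)-n_k(0)\le\min\{a,2^k\}$.

The powers of $2$ below $S$ have sum at most $2S$, which gives the first claim. For the second, the terms with $2^k\le a$ contribute at most $2a$, and there are at most $1+\log_2(S/a)$ terms with $a<2^k<S$.
\end{proof}

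\subsection{Characteristic classes and integrality}

Let $E$ be a real vector bundle on a closed smooth manifold $X$. Write its total rational Pontryagin class formally as $\prod_i(1+z_i^2)$, and set
\[
\Ah(E):=\prod_i\frac{z_i/2}{\sinh(z_i/2)},
\qquad
\cM(E):=\prod_i\cosh(z_i/2).
\]
These classes lie in $H^*(X;\Q)$. They are multiplicative under direct sums, and they equal $1$ for a trivial bundle.

\begin{definition}
We call $E$ \textbf{admissible} if $w_1(E)=0$ and $w_2(E)$ is the reduction modulo $2$ of a torsion class in $H^2(X;\Z)$.
\end{definition}

Admissibility is preserved by pullbacks, by direct sums, and by adding or removing a trivial summand. For $u\in H^1(X;\Z/2)$, the square $u^2$ is the reduction of the integral Bockstein of $u$, which is a torsion class.

The next result is a special case of the integrality theorems of \cite{AH1,May}. We recall how it follows from the usual $\mathrm{Spin}^c$ statement.

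\begin{theorem}[Atiyah--Hirzebruch, Mayer]\label{thm:integrality}
Let $X$ be a closed oriented manifold of even dimension, and let $F$ be a real vector bundle of rank $f$ on $X$. If $TX$ and $F$ are admissible, then
\[
2^{\lfloor f/2\rfloor}\int_X\Ah(TX)\,\cM(F)\ \in\ \Z.
\]
\end{theorem}

\begin{proof}
Every integral lift of $w_2$ of an oriented bundle is the canonical class of a $\mathrm{Spin}^c$ structure. So $TX$ and $F$ have $\mathrm{Spin}^c$ structures whose canonical classes $c_X$ and $c_F$ are torsion. For every complex vector bundle $\xi$, the number $\int_Xe^{c_X/2}\ch(\xi)\Ah(TX)$ is the index of a twisted Dirac operator, hence an integer \cite[Appendix~D]{LM}. Take for $\xi$ the complex spinor bundle of $F$. The weights of the spin representation give
\[
\ch(\xi)=e^{c_F/2}\prod_{i=1}^{\lfloor f/2\rfloor}\bigl(e^{z_i/2}+e^{-z_i/2}\bigr)=2^{\lfloor f/2\rfloor}e^{c_F/2}\cM(F).
\]
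Finally, $c_X$ and $c_F$ vanish in rational cohomology.
\end{proof}

\section{An index formula on real Grassmannians}\label{sec:index}

\begin{notation}\label{not:grassmannian}
Let $a,b,c$ be nonnegative integers, and put
\[
n:=2(a+c),\qquad m:=2(b+c).
\]
Let $X$ be the Grassmannian of unoriented $2a$-dimensional subspaces of $\R^n$. It is a closed connected manifold of dimension $4ac$. Let $\gamma$ be its tautological bundle, and let $\gamma^\perp$ be the orthogonal complement, of rank $2c$. Then $TX\cong\gamma\otimes\gamma^\perp$. We set
\[
E:=\Hom(\gamma,\R^m)\cong\gamma^{\oplus m},
\]
a bundle of rank $2am$.
\end{notation}

\begin{lemma}\label{lem:admissible}
The bundles $TX$ and $E$ are admissible. In particular, $X$ is orientable.
\end{lemma}

\begin{proof}
Put $u:=w_1(\gamma)=w_1(\gamma^\perp)$. For bundles $U$ and $V$ of ranks $p$ and $q$, the splitting principle gives $w_1(U\otimes V)=q\,w_1(U)+p\,w_1(V)$ and
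\[
w_2(U\otimes V)=q\,w_2(U)+p\,w_2(V)+\binom q2w_1(U)^2+\binom p2w_1(V)^2+(pq-1)\,w_1(U)w_1(V).
\]
Apply this with $U=\gamma$, and with $V$ equal to $\gamma^\perp$ or to the trivial bundle of rank $m$. All ranks are even. In both cases we get $w_1=0$ and $w_2\in\{0,u^2\}$.
\end{proof}

Integration of Pontryagin classes over $X$ has the same form as integration of Chern classes over a complex Grassmannian, with all variables squared. This is familiar from real enumerative geometry; see for instance \cite{FM}. The point of the next proof is that the factor $\Ah(TX)$ preserves this form, after a change of variables.

\begin{theorem}[\textbf{Index formula}]\label{thm:index}
With Notation~\ref{not:grassmannian},
\[
2^{am}\int_X\Ah(TX)\,\cM(E)=\pm\,4^{ab}\,P(a,b,c).
\]
\end{theorem}

\begin{proof}
If $ac=0$, then $X$ is a point, $P(a,b,c)=1$ and $2^{am}=4^{ab}$. So assume $a,c\ge1$, and put $\ell:=a+c$.

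Write $\R^n=W_1\oplus\cdots\oplus W_\ell$ as a sum of coordinate planes. The torus $\SO(2)^\ell$ rotates these planes with weights $x_1,\ldots,x_\ell$, and it acts on $X$, $\gamma$ and $\gamma^\perp$. The $W_i$ are pairwise non-isomorphic irreducible representations. Hence the fixed points in $X$ are the subspaces
\[
W_I:=\bigoplus_{i\in I}W_i,\qquad I\subseteq\{1,\ldots,\ell\},\quad\#I=a.
\]
The tangent space at $W_I$ is $\bigoplus_{i\in I,\,j\notin I}W_i\otimes W_j$. Each summand is a sum of two planes, with weights $x_i+x_j$ and $x_i-x_j$. The equivariant Euler class at $W_I$ is therefore
\[
\varepsilon\prod_{i\in I,\,j\notin I}(x_i^2-x_j^2),\qquad\varepsilon=\pm1.
\]
The sign $\varepsilon$ does not depend on $I$. Indeed, the permutations of the planes $W_i$ lie in the connected group $\SO(n)$, so they preserve the orientation of $X$. They act transitively on the fixed points and permute the $x_i$ accordingly.

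Now put
\[
y_i:=\bigl(2\cosh(x_i/2)\bigr)^2=2+2\cosh x_i,
\qquad\text{so that}\qquad
y_i-y_j=4\sinh\frac{x_i+x_j}2\,\sinh\frac{x_i-x_j}2.
\]
The equivariant classes $\Ah(TX)$ and $2^{am}\cM(E)$ restrict at $W_I$ to
\[
\prod_{i\in I,\,j\notin I}\frac{x_i^2-x_j^2}{y_i-y_j}
\qquad\text{and}\qquad
\prod_{i\in I}y_i^{\,b+c},
\]
respectively. By the localization formula \cite{BV,AB}, an equivariant integral is the sum, over the fixed points, of the restriction divided by the Euler class. The equivariant integral of $2^{am}\Ah(TX)\cM(E)$ is thus $\varepsilon\Sigma$, where
\[
\Sigma:=\sum_{\#I=a}\frac{\prod_{i\in I}y_i^{\,b+c}}{\prod_{i\in I,\,j\notin I}(y_i-y_j)}.
\]
This is a power series in $x_1,\ldots,x_\ell$, and the ordinary integral is its constant term.

Consider the partition $\lambda=(b,\ldots,b,0,\ldots,0)$ with $a$ entries equal to $b$ and $c$ zeros. Its Schur polynomial is
\[
s_\lambda(y_1,\ldots,y_\ell)=\frac{\det\bigl(y_i^{\lambda_k+\ell-k}\bigr)_{1\le i,k\le\ell}}{\prod_{i<j}(y_i-y_j)}.
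\]
The exponents in the first $a$ columns are $b+c+a-1,\ldots,b+c$, and those in the last $c$ columns are $c-1,\ldots,0$. Expand the determinant along the first $a$ columns. The term indexed by $I$ is the product of $\prod_{i\in I}y_i^{b+c}$, the Vandermonde determinants of $(y_i)_{i\in I}$ and of $(y_j)_{j\notin I}$, and the sign of the shuffle defined by $I$. The denominator is the product of the same two Vandermonde determinants, the same sign, and $\prod_{i\in I,\,j\notin I}(y_i-y_j)$. Hence $\Sigma=s_\lambda(y_1,\ldots,y_\ell)$.

At $x=0$ every $y_i$ equals $4$. Since $s_\lambda$ is homogeneous of degree $ab$, Weyl's dimension formula gives
\[
s_\lambda(4,\ldots,4)=4^{ab}\prod_{1\le i\le a<j\le\ell}\frac{b+j-i}{j-i}=4^{ab}P(a,c,b).
\]
The claim follows from the symmetry of $P$.
\end{proof}

\begin{example}\label{ex:running}
Let $a=b=c=1$, so that $m=n=4$. The formula can then be checked directly. The Grassmannian of planes in $\R^4$ is doubly covered by $S^2\times S^2$, so $\Ah(TX)=1$. On the cover, the Euler class of $\gamma$ restricts to a generator on each sphere, and its square is $p_1(\gamma)$. Hence $\int_Xp_1(\gamma)=\pm1$. As $\cM(E)=1+p_1(\gamma)/2$, we obtain
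\[
2^4\int_X\Ah(TX)\,\cM(E)=\pm8=\pm4\,P(1,1,1).
\]
\end{example}

\section{Rank and sum-rank metric codes over the real numbers}\label{sec:real}

\subsection{The dimension bound}

For even integers $m,n,r$ with $0\le r\le\min\{m,n\}$, set
\[
B(m,n,r):=(m-r)(n-r)+2\,v_2\Bigl(P\Bigl(\frac{n-r}2,\frac{m-r}2,\frac r2\Bigr)\Bigr).
\]

\begin{theorem}\label{thm:real}
For $j=1,\ldots,t$, let $m_j,n_j,r_j$ be even integers with $0\le r_j\le\min\{m_j,n_j\}$. Let $\cC$ be a linear subspace of $\prod_j\R^{m_j\times n_j}$. Assume that every nonzero $A\in\cC$ satisfies $\rk(A_j)>r_j$ for at least one $j$. Then
\[
\dim\cC\le\sum_{j=1}^tB(m_j,n_j,r_j).
\]
\end{theorem}

\begin{proof}
Put $k:=\dim\cC$ and
\[
a_j:=\frac{n_j-r_j}2,\qquad b_j:=\frac{m_j-r_j}2,\qquad c_j:=\frac{r_j}2.
\]
Let $X_j$ and $E_j$ be the Grassmannian and the bundle attached to $(a_j,b_j,c_j)$ in Notation~\ref{not:grassmannian}. Let $X:=X_1\times\cdots\times X_t$, and let $E$ be the direct sum of the pullbacks of the $E_j$. The rank of $E$ is $2h$, where $h:=\sum_ja_jm_j$. By Lemma~\ref{lem:admissible}, both $TX$ and $E$ are admissible. By Theorem~\ref{thm:index} and multiplicativity,
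\begin{equation}\label{eq:product}
2^h\int_X\Ah(TX)\,\cM(E)=\pm\prod_{j=1}^t4^{a_jb_j}P(a_j,b_j,c_j).
\end{equation}

The fiber of $E$ at a point $(V_1,\ldots,V_t)\in X$ is $\bigoplus_j\Hom(V_j,\R^{m_j})$. Restriction defines a map of vector bundles
\[
X\times\cC\longrightarrow E,\qquad\bigl((V_1,\ldots,V_t),A\bigr)\longmapsto(A_1|_{V_1},\ldots,A_t|_{V_t}).
\]
If $A$ is mapped to zero in some fiber, then $\rk(A_j)\le n_j-\dim V_j=r_j$ for every $j$, so $A=0$. The map is therefore injective on every fiber. Consequently, $E$ is the direct sum of a trivial bundle of rank $k$ and a bundle $F$ of rank $2h-k$.

The bundle $F$ is admissible, and $\cM(F)=\cM(E)$. Since $\lfloor(2h-k)/2\rfloor=h-\lceil k/2\rceil$, Theorem~\ref{thm:integrality} shows that $2^{\lceil k/2\rceil}$ divides the integer \eqref{eq:product}. This integer is nonzero, so
\[
k\le2\lceil k/2\rceil\le\sum_{j=1}^t\Bigl(4a_jb_j+2\,v_2\bigl(P(a_j,b_j,c_j)\bigr)\Bigr)=\sum_{j=1}^tB(m_j,n_j,r_j).\qedhere
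\]
\end{proof}

\begin{example}[Continuation of Example~\ref{ex:running}]
We have $B(4,4,2)=6$, so $k_\R(4\times4,3)\le6$. The complex value is $4$ and the Singleton bound is $8$. The kernel of the eleven measurements found by Xu \cite{Xu} shows that $k_\R(4\times4,3)\ge5$.
\end{example}

We now remove the parity assumptions.

\begin{proposition}\label{prop:allparities}
Let $0\le r\le\min\{m,n\}$, and let $\cC\subseteq(\R^{m\times n})^t$ be a subspace in which every nonzero element has a block of rank greater than $r$. Then
\[
\dim\cC\le t\bigl((m-r)(n-r)+4(m+n)\bigr).
\]
The same holds over every real closed field.
\end{proposition}

\begin{proof}
For $r\le1$ the bound exceeds $tmn$, so assume $r\ge2$. Choose even integers $m'\in\{m,m+1\}$, $n'\in\{n,n+1\}$ and $r'\in\{r-1,r\}$. After padding the blocks with zeros, Theorem~\ref{thm:real} gives $\dim\cC\le t\,B(m',n',r')$. By the first estimate in Lemma~\ref{lem:valuation},
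\begin{align*}
B(m',n',r')&\le(m-r+2)(n-r+2)+2(m+n-r+3)\\
&=(m-r)(n-r)+4(m+n)+10-6r,
\end{align*}
and $10-6r<0$. For fixed $m,n,r,t$, the statement is a first-order sentence in the language of fields. By Tarski's transfer principle, it holds over every real closed field.
\end{proof}

\begin{corollary}\label{cor:rank}
For all $1\le d\le\min\{m,n\}$,
\[
(m-d+1)(n-d+1)\ \le\ k_\R(m\times n,d)\ \le\ (m-d+1)(n-d+1)+4(m+n).
\]
\end{corollary}

\begin{proof}
The matrices of rank less than $d$ have codimension $(m-d+1)(n-d+1)$, so a generic subspace gives the lower bound, as in Proposition~\ref{prop:generic}. The upper bound is Proposition~\ref{prop:allparities} with $t=1$ and $r=d-1$.
\end{proof}

\subsection{Low-rank matrix recovery}

Let $\mu(m,n,s)$ be the least integer $M$ for which some linear map $\R^{m\times n}\to\R^M$ is injective on the set of matrices of rank at most $s$.

\begin{corollary}\label{cor:recovery}
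For $1\le s\le\min\{m,n\}/2$,
\[
2s(m+n-2s)-2s\Bigl(5+\log_2\frac{m+n}{2s}\Bigr)\ \le\ \mu(m,n,s)\ \le\ 2s(m+n-2s).
\]
In particular, for $1\le s\le n/2$,
\[
1-\frac{5+\log_2n}{n}\ \le\ \frac{\mu(n,n,s)}{4ns-4s^2}\ \le\ 1.
\]
\end{corollary}

\begin{proof}
The differences of two matrices of rank at most $s$ are exactly the matrices of rank at most $2s$. So a linear map has the required property if and only if its kernel contains no nonzero matrix of rank at most $2s$. A generic kernel gives the known upper bound \cite{ENP,Xu}.

For the lower bound, let $m'\le m$ and $n'\le n$ be the largest even integers, and restrict the map to a fixed $m'\times n'$ corner. By Theorem~\ref{thm:real}, the kernel of the restriction has dimension at most $B(m',n',2s)$. Hence
\[
\mu(m,n,s)\ge2s(m'+n'-2s)-2\,v_2\Bigl(P\Bigl(s,\frac{m'}2-s,\frac{n'}2-s\Bigr)\Bigr).
\]
The first term is at least $2s(m+n-2s)-4s$. By Lemma~\ref{lem:valuation}, the valuation is at most $s\bigl(3+\log_2\frac{m+n}{2s}\bigr)$. The last assertion follows because $4ns-4s^2\ge2ns$.
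\end{proof}

\begin{remark}
For $s=1$ and even $m=n$, the plane partition number in the proof is $\binom{n-2}{n/2-1}$. Its valuation is the number $\alpha(n-2)$ of ones in the binary expansion of $n-2$. Thus
\[
4n-4-2\alpha(n-2)\le\mu(n,n,1)\le4n-4.
\]
\end{remark}

\section{Sum-rank metric codes over the other infinite fields}\label{sec:other}

In this section $\K$ is an infinite field and $\K':=\K(\sqrt{-1})$. We write $\Gamma:=\Gal(\K_s/\K)$ and $\Gamma':=\Gal(\K_s/\K')$. Characters of these groups are continuous homomorphisms to $\Q/\Z$. The construction depends on whether $\K'$ has a nontrivial cyclic Galois extension.

\subsection{MSRD codes from dihedral extensions}

\begin{theorem}\label{thm:dihedral}
Assume that $\K$ has a Galois extension whose group is dihedral of order $2N$. Then
\[
k_\K(N,t,d)=N(Nt-d+1)
\]
whenever $Nt-d$ is even. For all $t$ and $d$, we have $k_\K(N,t,d)\ge N(Nt-d+1)-N$.
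\end{theorem}

\begin{proof}
Let $\M/\K$ be the extension, with group generated by $\sigma$ of order $N$ and an involution $\tau\notin\langle\sigma\rangle$ such that $\tau\sigma\tau=\sigma^{-1}$. Let $\E$ and $\LL$ be the fixed fields of $\sigma$ and $\tau$. Then $[\E:\K]=2$, $[\LL:\K]=N$ and $\M=\LL\otimes_\K\E$.

The map $z\mapsto z/\tau(z)$ embeds the infinite group $\E^*/\K^*$ into $\E^*$. We can therefore choose $u_1,\ldots,u_t\in\E^*$ with $\tau(u_j)=u_j^{-1}$ and with pairwise distinct $N$-th powers. These powers are the norms of the $u_j$ from $\M$ to $\E$.

Suppose that $Nt-d=2h$, and let
\[
V:=\bigl\{(f_{-h},\ldots,f_h)\in\M^{2h+1}\bigm|f_{-i}=\tau(f_i)\text{ for all }i\bigr\}.
\]
Here $f_0\in\LL$, and $f_1,\ldots,f_h\in\M$ are arbitrary. Thus $\dim_\K V=N(2h+1)$. For $f\in V$, consider the $\E$-linear maps
\[
f^{(j)}:=\sum_{i=-h}^hf_i\,(u_j\sigma)^i\ \in\End_\E(\M),\qquad j=1,\ldots,t.
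\]
Conjugation by $\tau$ sends $u_j\sigma$ to its inverse and $f_i$ to $f_{-i}$. So $f^{(j)}$ commutes with $\tau$, and it restricts to a $\K$-linear endomorphism $A_j$ of $\LL$. Since $f^{(j)}$ is the $\E$-linear extension of $A_j$, the two maps have the same rank over $\E$ and $\K$, respectively.

Let $f\ne0$. Theorem~\ref{thm:LRS}, applied to the maps $f^{(j)}\circ(u_j\sigma)^h$, shows that the nullities of the $f^{(j)}$ have sum at most $2h$. Hence $\srk(A_1,\ldots,A_t)\ge Nt-2h=d$. In particular, $f\mapsto(A_1,\ldots,A_t)$ is injective, and its image is an MSRD code in $\End_\K(\LL)^t$.

If $Nt-d$ is odd, use the code of minimum distance $d+1$.
\end{proof}

\begin{example}
The field $\K=\R((z))$ has no cyclic extension of degree greater than $2$. Its extension $\mathbb C((z^{1/N}))$ is dihedral of order $2N$. So Theorem~\ref{thm:dihedral} gives MSRD codes over $\K$ with every block size and any number of blocks.
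\end{example}

We use the following theorem of Whaples \cite{Wha}; see also \cite[Section~16.6]{FJ}. Let $p$ be a prime, and suppose that a field has a cyclic extension of degree $p$ if $p$ is odd, or of degree $4$ if $p=2$. Then it has cyclic extensions of degree $p^e$ for all $e$.

\begin{proposition}\label{prop:cyclic-dihedral}
Assume that $\K'$ has a nontrivial cyclic extension. Then, for infinitely many $N$, the field $\K$ has a Galois extension whose group is cyclic of order $N$ or dihedral of order $2N$.
\end{proposition}

\begin{proof}
The field $\K'$ has a cyclic extension of some prime degree $p$. If $p=2$, it also has one of degree $4$. In characteristic $2$ this follows from Artin--Schreier--Witt theory. In other characteristics one adjoins a fourth root of a nonsquare, using $\sqrt{-1}\in\K'$. By Whaples's theorem, $\Gamma'$ has characters $\psi$ of arbitrarily large order. This proves the claim if $\K'=\K$.

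Otherwise, fix $\tau\in\Gamma\setminus\Gamma'$, and put $\psi^\tau(g):=\psi(\tau g\tau^{-1})$. Since
\[
2\psi=(\psi+\psi^\tau)+(\psi-\psi^\tau),
\]
one of the two summands has unbounded order as $\psi$ varies.

The character $\psi+\psi^\tau$ is the restriction to $\Gamma'$ of the corestriction of $\psi$, which is a character of $\Gamma$. If its order is unbounded, then $\K$ has cyclic extensions of unbounded degree.

The character $\chi:=\psi-\psi^\tau$ satisfies $\chi^\tau=-\chi$ and $\chi(\tau^2)=0$. Hence $\ker\chi$ is normal in $\Gamma$. If $\chi$ has order $N$, then $\Gamma/\ker\chi$ is dihedral of order $2N$.
\end{proof}

\subsection{Codes from division algebras}

Let $D$ be a central division algebra of degree $N$ over $\K(T)$. After clearing denominators, we can choose a basis $e_1=1,e_2,\ldots,e_{N^2}$ of $D$ whose structure constants lie in $\K[T]$. We call the ring $\Lambda:=\bigoplus_i\K[T]e_i$ an \textbf{order} of $D$. For $a\in\K$, put $\Lambda_a:=\Lambda/(T-a)\Lambda$.

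The next proposition is an elementary form of the argument used for algebraic geometry codes in \cite{MS,BC}.

\begin{proposition}\label{prop:division-code}
Assume that $\Lambda_a\cong\K^{N\times N}$ for infinitely many $a\in\K$. Let $h$ be the largest degree of a structure constant. Then, for all $t$ and $d$,
\[
k_\K(N,t,d)\ge N(Nt-d+1)-hN^2.
\]
\end{proposition}

\begin{proof}
Put $\kappa:=\lfloor(Nt-d)/N\rfloor-h$. Then $N^2(\kappa+1)\ge N(Nt-d+1)-hN^2$, so we may assume $\kappa\ge0$. The space
\[
V:=\Bigl\{\sum_if_ie_i\Bigm|f_i\in\K[T],\ \deg f_i\le\kappa\Bigr\}
\]
has dimension $N^2(\kappa+1)$. Choose distinct $a_1,\ldots,a_t\in\K$ and isomorphisms $\Lambda_{a_j}\cong\K^{N\times N}$. For $f\in V$, let $A_j$ be the matrix that corresponds to the image of $f$ in $\Lambda_{a_j}$.

Let $f\ne0$. Left multiplication by $f$ on $\Lambda$ has an $N^2\times N^2$ matrix with entries of degree at most $\kappa+h$. Its determinant has degree at most $N^2(\kappa+h)$, and it is nonzero because $D$ is a division algebra. Modulo $T-a_j$, this matrix represents left multiplication by $A_j$ on $\K^{N\times N}$, whose nullity is $N(N-\rk A_j)$. The determinant vanishes at $a_j$ to at least this order. Therefore
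\[
N\sum_{j=1}^t(N-\rk A_j)\le N^2(\kappa+h)\le N(Nt-d),
\]
that is, $\srk(A_1,\ldots,A_t)\ge d$. So $V$ maps injectively onto a code of minimum distance at least $d$.
\end{proof}

It remains to find such algebras of large degree. We use standard facts on Brauer groups from \cite{GS}. The first lemma will ensure that the specializations are matrix algebras.

\begin{lemma}\label{lem:small-brauer}
If $\K'$ has no nontrivial cyclic extension, then $2\Br(\K)=0$.
\end{lemma}

\begin{proof}
The field $\K'$ has no nontrivial Abelian extension, so it contains all roots of unity of $\overline\K$. Its Brauer group is then generated by classes of cyclic algebras. For the part prime to the characteristic this is the Merkurjev--Suslin theorem \cite[Section~2.5]{GS}. For the $p$-part in characteristic $p$ it is Teichm\"uller's theorem \cite[Section~9.1]{GS}. A cyclic algebra is split by a cyclic extension, so $\Br(\K')=0$. Since $[\K':\K]\le2$, restriction and corestriction give $2\Br(\K)=0$.
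\end{proof}

\begin{lemma}\label{lem:large-brauer}
If $\K$ is neither algebraically closed nor real closed, then $\Br(\K(T))$ has elements of arbitrarily large order.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma'\ne1$. By the Artin--Schreier theorem, a nontrivial automorphism of finite order of $\overline\K$ has a real closed fixed field, which cannot contain $\K'$. So $\Gamma'$ contains an element $g$ of infinite order. The restrictions of $g$ to finite Galois extensions $\M/\K$ have unbounded order. Fix such an $\M$, let $\E=\K(\theta)$ be the fixed field of $g|_\M$, and put $\Gamma_\E:=\Gal(\K_s/\E)$. The cyclic extension $\M/\E$ gives a character of $\Gamma_\E$ whose order is that of $g|_\M$.

By unique factorization, the conjugates of $T-\theta$ generate a direct summand of the $\Gamma$-module $\K_s(T)^*$, isomorphic to $\Z[\Gamma/\Gamma_\E]$. Shapiro's lemma now gives
\[
\Hom(\Gamma_\E,\Q/\Z)\cong H^2(\Gamma_\E,\Z)\cong H^2\bigl(\Gamma,\Z[\Gamma/\Gamma_\E]\bigr)\hookrightarrow H^2\bigl(\Gamma,\K_s(T)^*\bigr)\hookrightarrow\Br(\K(T)).
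\]
This proves the claim in the first case.

Suppose now that $\K'=\K_s$. If $\K$ were perfect, we would have $\overline\K=\K(\sqrt{-1})$, and $\K$ would be algebraically closed or real closed. So $\K$ has characteristic $p>0$ and contains an element $z$ that is not a $p$-th power. Put $\F:=\K(T)$, and consider the cyclic extension $\K(Y)/\F$ of degree $p$ defined by $Y^p-Y=T$. The norm of $f\in\K(Y)^*$ is $\prod_{i\in\F_p}f(Y+i)$, whose leading coefficient at $Y=\infty$ is a $p$-th power. Thus $z$ is not a norm, and the associated cyclic algebra has order $p$ in $\Br(\F)$.

Finally, $\Br(\F)$ is $p$-divisible. Indeed, the $p$-th power map is injective on $\F_s^*$, which gives an exact sequence
\[
\Br(\F)\xrightarrow{\ p\ }\Br(\F)\longrightarrow H^2\bigl(\Gal(\F_s/\F),\F_s^*/\F_s^{*p}\bigr).
\]
The last group vanishes, because a field of characteristic $p$ has $p$-cohomological dimension at most $1$ \cite[II.2.2]{Ser}. Hence $\Br(\F)$ has elements of arbitrarily large order.
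\end{proof}

\begin{theorem}\label{thm:division}
Assume that $\K$ is neither algebraically closed nor real closed, and that $\K'$ has no nontrivial cyclic extension. Then, for infinitely many $N$, there is a central division algebra of degree $N$ over $\K(T)$ with an order $\Lambda$ such that $\Lambda_a\cong\K^{N\times N}$ for all but finitely many $a\in\K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:large-brauer}, we can choose $\beta\in\Br(\K(T))$ such that $2\beta$ has arbitrarily large order. Let $D'$ and $D$ be the division algebras representing $\beta$ and $2\beta$, with orders $\Lambda'$ and $\Lambda$. The degree $N$ of $D$ is at least the order of $2\beta$.

The natural map $\Lambda\otimes_{\K[T]}\Lambda^{\mathrm{op}}\to\End_{\K[T]}(\Lambda)$ is an isomorphism over $\K(T)$, so its determinant is a nonzero polynomial. Hence $\Lambda_a$ is central simple for all but finitely many $a$, and the same holds for $\Lambda'_a$.

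There is an isomorphism $D'\otimes D'\cong D^{e\times e}$ for some $e$. It and its inverse are given by matrices over $\K(T)$. For all but finitely many $a$, it therefore specializes to an isomorphism $\Lambda'_a\otimes\Lambda'_a\cong\Lambda_a^{e\times e}$. By Lemma~\ref{lem:small-brauer},
\[
[\Lambda_a]=2[\Lambda'_a]=0\quad\text{in }\Br(\K).
\]
Since $\dim_\K\Lambda_a=N^2$, this means that $\Lambda_a\cong\K^{N\times N}$.
\end{proof}

For example, Theorem~\ref{thm:division} applies to the maximal solvable extension of $\Q$, and to the separable closure of $\F_p(z)$. Neither field has a nontrivial Abelian extension.

\subsection{The dichotomy}

\begin{theorem}[\textbf{Dichotomy Theorem}]\label{thm:dichotomy}
Let $\K$ be an infinite field.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\K$ is algebraically closed or real closed, then for all $N,t$ and $1\le d\le Nt$,
\[
\frac{(Nt-d+1)^2}{t}\ \le\ k_\K(N,t,d)\ \le\ \frac{(Nt-d+1)^2}{t}+10Nt.
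\]
In particular, $R_\K(\delta)=(1-\delta)^2$.
\item Otherwise, for infinitely many $N$ there is a constant $g=g(\K,N)$ such that for all $t$ and $1\le d\le Nt$,
\[
N(Nt-d+1)-g\ \le\ k_\K(N,t,d)\ \le\ N(Nt-d+1).
\]
In particular, $R_\K(\delta)=1-\delta$. If $\K(\sqrt{-1})$ has a nontrivial cyclic extension, one can take $g=N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The lower bound is Proposition~\ref{prop:generic}. Put $u:=(Nt-d+1)/t$ and $r:=\lfloor(d-1)/t\rfloor$, so that $N-r=\lceil u\rceil\le N$. A tuple of weight at least $d$ has a block of rank greater than $r$. By Proposition~\ref{prop:generic} in the algebraically closed case, and Proposition~\ref{prop:allparities} in the real closed case,
\[
k_\K(N,t,d)\le t\bigl(\lceil u\rceil^2+8N\bigr)\le t(u^2+10N).
\]

(2) The upper bound is \eqref{eq:singleton}. If $\K'$ has a nontrivial cyclic extension, apply Proposition~\ref{prop:cyclic-dihedral}, followed by Theorem~\ref{thm:LRS} or Theorem~\ref{thm:dihedral}. If it has none, apply Theorem~\ref{thm:division} and Proposition~\ref{prop:division-code}.

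In both cases, the value of $R_\K(\delta)$ follows on dividing by $N^2t$.
\end{proof}

\begin{remark}
In part (2), ``infinitely many $N$'' cannot be replaced by ``all large $N$''. Let $\K$ be the fixed field of a Sylow $2$-subgroup of $\Gal(\overline\Q/\Q)$. Over this field, any $t$ forms of odd degree in more than $t$ variables have a common nontrivial zero \cite[Chapter~4]{Pfi}. For odd $N$, apply this to the determinants of the blocks. It gives $k_\K(N,t,(N-1)t+1)\le t$, whereas the Singleton bound is $Nt$.
\end{remark}

\section{Comparison with previous results}\label{sec:comparison}

\subsection{Spaces of real matrices}

\paragraph{Radon--Hurwitz numbers.}
Write $v_2(n)=4e+f$ with $0\le f\le3$, and put $\rho(n):=8e+2^f$. Then $k_\R(n\times n,n)=\rho(n)$ \cite{Ada,ALP}. For even $n$ we have $P(1,1,n/2-1)=n/2$, so Theorem~\ref{thm:real} gives
\[
2v_2(n)\le\rho(n)\le k_\R(n\times n,n-1)\le B(n,n,n-2)=2v_2(n)+2.
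\]
The case $d=n-1$ was studied by Causin \cite{Cau}, using the $K$-theory of projective spaces. When $f=3$, we have $\rho(n)=2v_2(n)+2$. Thus Theorem~\ref{thm:real} is sharp for these $n$, and the coefficient $2$ of the valuation cannot be lowered.

\paragraph{The parity argument.}
The variety of complex $m\times n$ matrices of rank at most $r$ has degree $P(r,n-r,m-r)$. If this degree is odd, the real and complex optima agree; see \cite{Rees,FFL,Xu}. However, the degree is even throughout the region
\[
0<r<\min\{m,n\},\qquad\max\{m,n\}\le2^k<m+n-r.
\]
Indeed, the terms of \eqref{eq:valuation} are nonnegative, being multiplicities of cyclotomic factors in MacMahon's generating polynomial, and in this region the $k$-th term is positive.

For instance, the parity argument does not apply when $m=n\ge4$ is a power of $2$ and $r=n/2$. In this case \eqref{eq:valuation} gives $v_2(P(n/4,n/4,n/4))=n/4$, and therefore
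\[
\frac{n^2}4\ \le\ k_\R\Bigl(n\times n,\frac n2+1\Bigr)\ \le\ \frac{n^2}4+\frac n2.
\]
Table~\ref{tab:real} shows the first values.

\begin{table}[H]
\centering
\begin{tabular}{@{}ccccc@{}}
\toprule
$n$ & $d$ & Generic lower bound & Theorem~\ref{thm:real} & Singleton bound\\
\midrule
$4$ & $3$ & $4$ & $6$ & $8$\\
$8$ & $5$ & $16$ & $20$ & $32$\\
$16$ & $9$ & $64$ & $72$ & $128$\\
$32$ & $17$ & $256$ & $272$ & $512$\\
$64$ & $33$ & $1024$ & $1056$ & $2048$\\
\bottomrule
\end{tabular}
\caption{Bounds on the largest dimension of a real $n\times n$ rank-metric code with minimum distance $d$.}
\label{tab:real}
\end{table}

\subsection{Reed--Muller-type codes over Abelian extensions}

Let $\LL/\K$ be an Abelian extension of degree $N$. Neri and Zampella \cite{NZa} attach an $\LL$-linear code to every lower set $D$ in a box with side lengths $\nu_1,\ldots,\nu_m$, where $\prod_i\nu_i=Nt$. Its rate is $\#D/\prod_i\nu_i$, and its relative distance is $\min_{u\in D}\prod_i(1-u_i/\nu_i)$.

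Suppose that the relative distance is at least $\delta$ and that two of the side lengths tend to infinity. The limiting rate is then at most the area of $\{(x,y)\in[0,1]^2\mid xy\ge\delta\}$, which is
\[
1-\delta+\delta\ln\delta\ <\ (1-\delta)^2.
\]
If $\K$ is infinite and $N>2$, then $\K(\sqrt{-1})$ has a nontrivial cyclic extension. So Theorem~\ref{thm:dichotomy} gives the rate $1-\delta$ over the same field, with any number of blocks. The Reed--Muller-type codes have a property that we do not require, namely linearity over a prescribed extension $\LL$.

\begin{remark}\label{rem:open}
The following questions are not answered here.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Finite fields. Our constructions need an unbounded number of evaluation points in $\K$. The value of $R_{\F_q}(\delta)$ remains unknown; lower bounds from algebraic curves are given in \cite{BC,BBGM}.
\item A single block. For $t=1$, Theorem~\ref{thm:dichotomy} determines the best asymptotic rate in case (1), and in case (2) when $\K(\sqrt{-1})$ has a nontrivial cyclic extension. For the fields of Theorem~\ref{thm:division}, our codes approach the Singleton bound only as $t\to\infty$.
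\item Exact real values. We do not know whether the difference between the real and complex optima can grow linearly in $m+n$.
\end{enumerate}
\end{remark}

\end{document}
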